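\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\GW}{\mathbb{G}W}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\sPerf}{\operatorname{sPerf}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
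\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\tX}{\widetilde{X}}

\begin{document}

\title{Hermitian K-theory of Grassmannians by blow-up excision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Sood and Xu on the $\GW$-spectrum of
Grassmannians, and extend them from characteristic zero to all divisorial schemes
over $\Z[1/2]$. In place of representation theory we use one blow-up square and the
acyclicity of $\cO(-1)$ on the projective line. The corresponding results in
$\K$-theory and $\LL$-theory follow.
\end{abstract}

\keywords{Hermitian K-theory, Grassmannians}
\subjclass[2020]{14M15, 19G38}

\maketitle
\tableofcontents

\section{Introduction}

Hermitian K-theory is not an oriented cohomology theory, so a cell decomposition of a
variety does not by itself compute it. Grassmannians are a basic test case. Their Witt
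groups over a regular base were found by Balmer and Calm\`es \cite{BC12}, and their
Hermitian K-theory over a regular base by Huang and Xie \cite{HX}. Sood and Xu \cite{SX}
allow the base to be singular, provided that it is divisorial and of characteristic zero.
Their argument rests on Kapranov's exceptional collection, on the symmetry of pairings
between Schur functors, and on mutations calculated with the Borel--Weil--Bott theorem
and the Littlewood--Richardson rule.

This paper proves the results of \cite{SX} without these tools. The inputs are the
formal properties of $\GW$, excision for blow-ups, and the derived category of a
projective bundle. The assumption on the characteristic then becomes unnecessary.

Throughout, $S$ is a divisorial scheme over $\Z[1/2]$. We write $\Gr^{k,n}_S$ for the
Grassmannian of rank $k$ quotients $\cO^n\twoheadrightarrow\cQ$, and put
$\Delta=\det\cQ$ and $l=n-k$. Let $s(k,l)$ be the number of Young diagrams in a
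$k\times l$ rectangle that equal their rotated complement, and let
$a(k,l)=\binom nk-s(k,l)$. There are two results, one for each parity of the twist.

\begin{theorem}[See Theorem \ref{thm:compute}]\label{intro:compute}
For $0\le k\le n$ and $r\in\Z$ there is an equivalence of spectra
\[
\GW^{[r]}(\Gr^{k,n}_S,\Delta^{l})\simeq
\begin{cases}
\K(S)^{\oplus\frac12\binom nk} & kl\text{ odd},\\
\GW^{[r-2]}(S)^{\oplus s(k,l)}\oplus\K(S)^{\oplus\frac12a(k,l)}
   & l\text{ odd and }k\equiv2\pmod 4,\\
\GW^{[r]}(S)^{\oplus s(k,l)}\oplus\K(S)^{\oplus\frac12a(k,l)} & \text{otherwise}.
\end{cases}
\]
\end{theorem}

\begin{theorem}[See Theorem \ref{thm:split}]\label{intro:split}
For $0\le k\le n$, $n\geq1$ and $r\in\Z$, the standard embeddings $i$ and $j$ of the
two smaller Grassmannians give a split fibration
\[
\GW^{[r-l]}(\Gr^{k-1,n-1}_S,\Delta^{l})\xrightarrow{i_*}
\GW^{[r]}(\Gr^{k,n}_S,\Delta^{l-1})\xrightarrow{j^*}
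\GW^{[r]}(\Gr^{k,n-1}_S,\Delta^{l-1}).
\]
\end{theorem}

\begin{corollary}[See Corollaries \ref{cor:K} and \ref{cor:L}]
Theorem \ref{intro:split} also holds for $\K$-theory. Both theorems hold for stabilized
$\LL$-theory once the summands $\K(S)$ are deleted.
\end{corollary}

The idea is as follows. The blow-up of $\Gr^{k,n}_S$ along $\Gr^{k,n-1}_S$ is a
projective bundle over $\Gr^{k-1,n-1}_S$, and the exceptional divisor is a hyperplane
in it. Excision therefore turns Theorem \ref{intro:split} into a statement about
restriction to a hyperplane. For the other twist, the same square describes $\GW$ as
the fibre of a map $(\phi,H)$, where $H$ is the hyperbolic map and $\phi$ is pull-push
through a flag scheme. The operator $\phi$ also provides the splitting in Theorem
\ref{intro:split}, and it satisfies $\phi\circ\phi=0$. These two facts put $(\phi,H)$
in block diagonal form, and Theorem \ref{intro:compute} can be read off by induction.

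\begin{remark}
In characteristic zero the statements above are those of \cite{SX}, and some cases were
obtained earlier by Rohrbach \cite{Roh23}. The blow-up we use comes from
\cite{BC09,BC12}. The closest argument to ours is that of \cite{HX}, which also descends
in two steps to smaller Grassmannians; a two-step induction for Milnor--Witt motives
appears in \cite{Yan}. The approach of \cite{BC12,HX} uses d\'evissage and homotopy
invariance, hence regularity, together with a geometric description of the connecting
homomorphism. It yields explicit bases and treats Grassmann bundles, which we do not
discuss. Our contribution is to replace that machinery by excision and the relation
$\phi\circ\phi=0$.

Three further ingredients are borrowed. Lemma \ref{lem:hyperplane} is the argument used
for $\PP^n$ in the appendix of \cite{KSW}, which builds on work of Walter; see also
\cite{Roh22}. The Koszul construction in Lemma \ref{lem:push} is due to Schlichting
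\cite[Appendix A]{SX}, and we include its proof. Finally, $\phi$ is a Hecke functor of
the type studied by Hsu \cite{Hsu}, and $\phi\circ\phi=0$ is a categorical form of the
familiar vanishing of the square of a divided difference operator.
\end{remark}

\paragraph{\textit{Structure of the paper}}
Section \ref{sec:prelim} fixes notation, lists the results we quote, and proves two
lemmas on projective bundles. Section \ref{sec:main} proves the theorems, using two
computations on flag schemes which are carried out in Section \ref{sec:flags}. Appendix
\ref{app} justifies a formal property of zigzags of form functors.

\section{Preliminaries}\label{sec:prelim}

\subsection{Counting Young diagrams}

The boundary path of a Young diagram in a $k\times l$ rectangle is a word with $k$ zeros
and $l$ ones, and taking the rotated complement reverses the word. So $s(k,l)$ counts
palindromes and $a(k,l)$ counts the other words. In particular $s(k,l)=0$ if $kl$ is
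odd. We set $s=a=0$ when an index is negative. Sorting words by their first and last
letters gives, for $k,l\ge1$,
\begin{equation}\label{eq:count}
s(k,l)=s(k,l-2)+s(k-2,l),\qquad
a(k,l)=a(k,l-2)+2\binom{k+l-2}{k-1}+a(k-2,l).
\end{equation}

\subsection{Formal properties of $\GW$}

We follow \cite{Sch17}. Our dg categories are pretriangulated and $\Z[1/2]$-linear, and
carry weak equivalences and a duality. Form functors are exact dg form functors. The
triangulated category of $\cU$ is denoted by $\cT\cU$, and we identify a full
triangulated subcategory with the full dg subcategory on its objects. A \emph{Morita
equivalence} is a functor inducing an equivalence on idempotent completed triangulated
categories. In a semi-orthogonal decomposition there are no morphisms from right to left.

For a divisorial scheme $X$, let $(\sPerf X,L)$ be the dg category of bounded complexes
of vector bundles with duality $\mathcal{H}om(-,L)$, and let $D(X)=\cT\sPerf X$. For a
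line bundle $L$, the spectrum $\GW^{[r]}(X,L)=\GW(\sPerf X,L[r])$ depends up to
equivalence only on $r$ modulo $4$ and on $L$ modulo squares. We quote four results.

\begin{enumerate}
\item[(G1)] \emph{Invariance and localization} \cite[Theorems 8.9, 8.10]{Sch17}.
A form functor which is a Morita equivalence induces an equivalence on $\GW^{[r]}$. If
$\cB\subset\cT\cU$ is thick and stable under duality, then
$\GW^{[r]}(\cB)\to\GW^{[r]}(\cU)\to\GW^{[r]}(\cU/\cB)$ is a fibration. Here $\cU/\cB$
is $\cU$ with weak equivalences the maps whose cone lies in $\cB$.

\item[(G2)] \emph{Additivity} \cite[Lemma A.2]{KSW}. If
$\cT\cU=\langle\cA,\cB,\cA^\vee\rangle$ is a semi-orthogonal decomposition with
$\cB^\vee=\cB$, then the inclusion and the hyperbolic map $H$ give an equivalence
$\GW^{[r]}(\cB)\oplus\K(\cA)\to\GW^{[r]}(\cU)$.

\item[(G3)] \emph{Bott sequence} \cite[Theorem 8.11]{Sch17}. There is a natural fibration
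$\GW^{[r-1]}(\cU)\to\K(\cU)\xrightarrow{H}\GW^{[r]}(\cU)$.

\item[(G4)] \emph{Blow-up excision} \cite[Theorem 9.9]{Sch17}. Let $\tX$ be the blow-up
of a divisorial $\Z[1/2]$-scheme $X$ along a regularly embedded subscheme $Y$ of pure
codimension, let $E$ be the exceptional divisor, and let $L$ be a line bundle on $X$.
Then $\GW^{[r]}(-,L)$ sends the square formed by $E,\tX,Y,X$ to a homotopy cartesian
square.
\end{enumerate}

\begin{definition}
A \emph{zigzag} is a finite chain of form functors in which every backward arrow is a
Morita equivalence. Inverting these arrows gives its \emph{underlying functor} between
idempotent completed triangulated categories. It likewise gives maps on $\GW^{[r]}$,
$\K$ and $\LL^{[r]}$ in the stable homotopy category, compatible with (G3).
\end{definition}

The next lemma lets us calculate with zigzags while ignoring their forms. It is proved
in Appendix \ref{app}.

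\begin{lemma}\label{lem:zigzag}
If the underlying functor of a zigzag is zero (respectively, an equivalence), then the
induced maps on $\GW^{[r]}$, $\K$ and $\LL^{[r]}$ are zero (respectively, equivalences).
\end{lemma}

The push-forward $i_*$ in Theorem \ref{intro:split} is defined in
\cite[Appendix A]{SX} by a zigzag with underlying functor $Ri_*$. We use nothing else
about it, so the theorem holds for any such zigzag.

\subsection{Projective bundles}

Let $\cE$ be a vector bundle of rank $c+1\ge1$ on a divisorial $\Z[1/2]$-scheme $Z$, and
let $q:P=\PP(\cE)\to Z$ be the bundle of line quotients $q^*\cE\twoheadrightarrow\cO(1)$.
For each $t\in\Z$ the functor $N\mapsto q^*N\otimes\cO(t)$ is an equivalence from $D(Z)$
onto a subcategory $\cP_t\subset D(P)$, and there is a semi-orthogonal decomposition
\begin{equation}\label{eq:sod}
D(P)=\langle\cP_t,\cP_{t+1},\dots,\cP_{t+c}\rangle;
\end{equation}
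see \cite{Tho93} or \cite[Theorem B]{Kha20}. Let $\cP_{[u,v]}$ be the subcategory
generated by $\cP_u,\dots,\cP_v$, which is zero if $u>v$. For a line bundle $M$ on $Z$,
the duality with values in $\cO(m)\otimes q^*M$ exchanges $\cP_t$ and $\cP_{m-t}$. It
therefore preserves $\cP_{[u,v]}$ when $u+v=m$.

\begin{lemma}\label{lem:push}
There is a zigzag $\pi$, compatible with base change in $Z$, which gives a fibration
\[
\GW^{[r]}(\cP_{[0,c-1]})\longrightarrow\GW^{[r]}(P,\cO(c-1)\otimes q^*M)
\xrightarrow{\ \pi\ }\GW^{[r-c]}(Z,M\otimes\det\cE^{-1}).
\]
Its underlying functor is $N\mapsto Rq_*(N(-c))$, and this induces an equivalence
$D(P)/\cP_{[0,c-1]}\simeq D(Z)$.
\end{lemma}

\begin{proof}
Let $C=[\Lambda^c q^*\cE(-c)\to\dots\to q^*\cE(-1)\to\cO]$, with $\cO$ in degree zero,
be the Koszul complex without its first term. The omitted differential is a
quasi-isomorphism $\alpha:q^*\det\cE(-c-1)[c]\to C$. The inclusion $\beta:\cO\to C$ has
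its cone in $\cP_{[-c,-1]}$. With $M'=M\otimes\det\cE^{-1}[r-c]$, we obtain form functors
\[
(\sPerf P,\ \cO(c-1)\otimes q^*M[r])
\xrightarrow{(-\otimes\cO(-c),\,\alpha)}
(\sPerf P/\cP_{[-c,-1]},\ C\otimes q^*M')
\xleftarrow{(q^*,\,\beta)}(\sPerf Z,\ M').
\]
By \eqref{eq:sod} the right arrow is an equivalence on triangulated categories, with
inverse $Rq_*$. The left arrow is the quotient by $\cP_{[0,c-1]}$ followed by an
equivalence. Now apply (G1). Everything in the diagram commutes with pull-back along a
map $Z'\to Z$.
\end{proof}

Suppose now that $\cE\twoheadrightarrow\cE'$ is a quotient of rank $c\ge1$. Denote by
$\cP'_t$ and $\cP'_{[u,v]}$ the corresponding subcategories for the hyperplane
$\PP(\cE')\subset P$.

\begin{lemma}\label{lem:hyperplane}
If $v-u\le c-1$, then restriction $\GW^{[r]}(\cP_{[u,v]})\to\GW^{[r]}(\cP'_{[u,v]})$ is
an equivalence for the duality with values in $\cO(u+v)\otimes q^*M$.
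\end{lemma}

\begin{proof}
Each restriction $\cP_t\to\cP'_t$ is an equivalence, which settles the case $u\ge v$.
If $u<v$, apply (G2) to $\langle\cP_u,\cP_{[u+1,v-1]},\cP_v\rangle$ and to
$\langle\cP'_u,\cP'_{[u+1,v-1]},\cP'_v\rangle$, and use induction on $v-u$.
\end{proof}

\section{$\GW$-spectrum of Grassmannians}\label{sec:main}

Write $X_{k,l}=\Gr^{k,k+l}_S$, which is empty if $k<0$ or $l<0$. Let
$\cR=\ker(\cO^n\to\cQ)$, so that $\det\cR^{-1}\cong\Delta$. The spectra to be computed are
\[
\bA^r_{k,l}=\GW^{[r]}(X_{k,l},\Delta^l),\qquad
\bB^r_{k,l}=\GW^{[r]}(X_{k,l},\Delta^{l-1}).
\]
For $n\geq 1$ write $\cO^n=\cO^{n-1}\oplus\cO e_n$. The embedding
$j:X_{k,l-1}\to X_{k,l}$ is the locus where $e_n$ maps to zero in $\cQ$. The embedding
$i:X_{k-1,l}\to X_{k,l}$ sends $\cQ$ to $\cQ\oplus\cO e_n$; it has codimension $l$ and
normal bundle $\cR^\vee$, of determinant $\Delta$. The two images are disjoint. Up to a
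change of basis these are the embeddings of \cite{SX}.

For $k\ge1$ and $l\ge0$, let $F_{k,l}$ be the scheme of flags
$\cO^n\twoheadrightarrow\cQ\twoheadrightarrow\cQ'$ of ranks $k$ and $k-1$, with
projections
\[
X_{k,l}\xleftarrow{\ p\ }F_{k,l}\xrightarrow{\ q\ }X_{k-1,l+1}.
\]
Then $q$ is the projective bundle $\PP(\cR)$, of relative dimension $l$, with
$\cO(1)=\ker(\cQ\to\cQ')$. Hence $p^*\Delta=\cO(1)\otimes q^*\Delta$, and Lemma
\ref{lem:push} with $c=l$ and $M=\Delta^{l-1}$ defines a zigzag
\[
\phi=\pi\circ p^*:\ \bB^r_{k,l}\longrightarrow\bB^{r-l}_{k-1,l+1}.
\]
For $k=0$ the target is zero and we put $\phi=0$. The geometry we need is contained in
the next two lemmas, which are proved in Section \ref{sec:flags}.

\begin{lemma}\label{lem:blowup}
Let $k,l\ge1$, and let $\tX=q^{-1}(j(X_{k-1,l}))\subset F_{k,l}$. The restriction $b$ of
$p$ to $\tX$ is the blow-up of the regular embedding $j:X_{k,l-1}\to X_{k,l}$, and the
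blow-up square is
\begin{equation}\label{eq:square}
\begin{tikzcd}
F_{k,l-1}\arrow[r,hook]\arrow[d,"p"'] & \tX\arrow[d,"b"]\\
X_{k,l-1}\arrow[r,hook,"j"] & X_{k,l}.
\end{tikzcd}
\end{equation}
Over $X_{k-1,l}$, the top row is the hyperplane $\PP(\cR)\subset\PP(\cR\oplus\cO)$.
\end{lemma}

\begin{lemma}\label{lem:square}
The underlying functor of $\phi\circ\phi$ is zero.
\end{lemma}

Below, $\cP_t\subset D(\tX)$ and $\cP'_t\subset D(F_{k,l-1})$ refer to these two
projective bundles over $X_{k-1,l}$, and $\res$ is restriction along the top row of
\eqref{eq:square}. All dualities are pulled back from $X_{k,l}$.

\begin{theorem}\label{thm:split}
Let $k,l\ge0$ and $k+l\ge1$. Then
\[
\theta=(j^*,\,j^*\phi):\ \bB^r_{k,l}\longrightarrow\bA^r_{k,l-1}\oplus\bA^{r-l}_{k-1,l}
\]
is an equivalence, and
$\bA^{r-l}_{k-1,l}\xrightarrow{i_*}\bB^r_{k,l}\xrightarrow{j^*}\bA^r_{k,l-1}$ is a split
fibration.
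\end{theorem}

\begin{proof}
If $k=0$, then $j$ is an isomorphism and $X_{k-1,l}$ is empty. If $l=0$, then $X_{k,l-1}$
is empty, and both $i_*$ and $j^*\phi$ have the identity of $D(S)$ as underlying functor.
So we may assume $k,l\ge1$.

Use the twist $\Delta^{l-1}$ in \eqref{eq:square}. By Lemma \ref{lem:push}, the fibre of
$\pi:\GW^{[r]}(\tX)\to\bA^{r-l}_{k-1,l}$ is $\GW^{[r]}(\cP_{[0,l-1]})$. Since
$\cP'_{[0,l-1]}=D(F_{k,l-1})$, Lemma \ref{lem:hyperplane} says that $\res$ is an
equivalence on this fibre. Hence
\[
(\res,\pi):\ \GW^{[r]}(\tX)\longrightarrow\GW^{[r]}(F_{k,l-1})\oplus\bA^{r-l}_{k-1,l}
\]
is an equivalence. By (G4), $b^*$ identifies the fibre of $j^*$ with the fibre of $\res$.
It follows that $(j^*,\pi b^*)$ is an equivalence. Moreover $\pi b^*=j^*\phi$, because
$\pi$ commutes with base change. This proves the first claim.

The underlying functor of $j^*i_*$ is zero, since $i$ and $j$ have disjoint images. For
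the same reason, $b$ is an isomorphism over a neighbourhood of the image of $i$. So
$Lb^*Ri_*\cong R\sigma_*$, where $\sigma:X_{k-1,l}\to\tX$ is the lift of $i$. This lift
sends $\cQ'$ to the flag $\cQ'\oplus\cO e_n\twoheadrightarrow\cQ'$, so $q\sigma=1$ and
$\sigma^*\cO(1)=\cO$. The underlying functor of $\pi b^*i_*$ is therefore
\[
N\longmapsto Rq_*(R\sigma_*N\otimes\cO(-l))\cong N.
\]
By Lemma \ref{lem:zigzag}, $\theta\circ i_*$ has first component zero and second
component an equivalence. This proves the second claim.
\end{proof}

\begin{corollary}\label{cor:K}
For $k,l$ as above, $\theta:\K(X_{k,l})\to\K(X_{k,l-1})\oplus\K(X_{k-1,l})$ is an
equivalence, and
\[
\K(X_{k-1,l})\xrightarrow{i_*}\K(X_{k,l})\xrightarrow{j^*}\K(X_{k,l-1})
\]
is a split fibration. In particular $\K(X_{k,l})\simeq\K(S)^{\oplus\binom{k+l}{k}}$.
\end{corollary}

\begin{proof}
As $\theta$ is an equivalence on $\GW^{[r]}$ for all $r$, it is one on $\K$ by (G3).
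Lemma \ref{lem:zigzag} determines $\theta\circ i_*$ as before. The last statement follows
from Pascal's rule.
\end{proof}

We turn to the other twist, for which there is a recursion mirroring \eqref{eq:count}.

\begin{proposition}\label{prop:recursion}
For $k,l\ge1$ there is an equivalence
\[
\bA^r_{k,l}\simeq\bA^r_{k,l-2}\oplus\K(X_{k-1,l-1})\oplus\bA^{r-2l}_{k-2,l}.
\]
\end{proposition}

\begin{proof}
We may compute $\bA^r_{k,l}$ with the twist $\Delta^{l-2}$. The resulting duality on
$D(\tX)=\langle\cP_{-1},\cP_{[0,l-2]},\cP_{l-1}\rangle$ preserves the middle term and
exchanges the outer ones. By (G4) and (G2), $\bA^r_{k,l}$ is thus the fibre of
\begin{equation}\label{eq:MV}
(p^*,\ \res,\ \res\circ H):\
\bB^r_{k,l-1}\oplus\GW^{[r]}(\cP_{[0,l-2]})\oplus\K(\cP_{-1})
\longrightarrow\GW^{[r]}(F_{k,l-1}).
\end{equation}
By Lemmas \ref{lem:hyperplane} and \ref{lem:push}, the middle component of \eqref{eq:MV}
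has cofibre $\pi:\GW^{[r]}(F_{k,l-1})\to\bB^{r-l+1}_{k-1,l}$. So the fibre of
\eqref{eq:MV} is unchanged if we delete the middle summand and compose with $\pi$.

The first component then becomes $\phi$. The last becomes $H\circ\pi\circ\res$, by
naturality of $H$. Here $\pi\circ\res$ identifies $\K(\cP_{-1})$ with $\K(X_{k-1,l})$,
because $\cP_{-1}\to D(F_{k,l-1})/\cP'_{[0,l-2]}$ is an equivalence by \eqref{eq:sod}.
We conclude that $\bA^r_{k,l}$ is the fibre of
\begin{equation}\label{eq:key}
(\phi,H):\ \bB^r_{k,l-1}\oplus\K(X_{k-1,l})\longrightarrow\bB^{r-l+1}_{k-1,l}.
\end{equation}

Now split all three spectra in \eqref{eq:key} by $\theta=(j^*,j^*\phi)$, using Theorem
\ref{thm:split} and Corollary \ref{cor:K}:
\begin{align*}
\bB^r_{k,l-1}&\simeq\bA^r_{k,l-2}\oplus\bA^{r-l+1}_{k-1,l-1},\\
\K(X_{k-1,l})&\simeq\K(X_{k-1,l-1})\oplus\K(X_{k-2,l}),\\
\bB^{r-l+1}_{k-1,l}&\simeq\bA^{r-l+1}_{k-1,l-1}\oplus\bA^{r-2l+1}_{k-2,l}.
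\end{align*}
Lemmas \ref{lem:square} and \ref{lem:zigzag} give $\theta\circ\phi=(j^*\phi,0)$, and
$j^*\phi$ is the second projection in the first line. Also $H$ commutes with $\theta$.
In these coordinates \eqref{eq:key} is the matrix
\[
\begin{pmatrix}0&1&H&0\\0&0&0&H\end{pmatrix}.
\]
It is the direct sum of the three maps
\[
\bA^r_{k,l-2}\to0,\qquad
\bA^{r-l+1}_{k-1,l-1}\oplus\K(X_{k-1,l-1})\xrightarrow{(1,H)}\bA^{r-l+1}_{k-1,l-1},\qquad
\K(X_{k-2,l})\xrightarrow{H}\bA^{r-2l+1}_{k-2,l}.
\]
Their fibres are $\bA^r_{k,l-2}$, $\K(X_{k-1,l-1})$ and, by (G3), $\bA^{r-2l}_{k-2,l}$.
\end{proof}

\begin{theorem}\label{thm:compute}
Let $k,l\ge0$ and put $\varepsilon(k,l)=2l\lfloor k/2\rfloor$. Then
\[
\GW^{[r]}(X_{k,l},\Delta^l)\simeq
\GW^{[r-\varepsilon(k,l)]}(S)^{\oplus s(k,l)}\oplus\K(S)^{\oplus\frac12a(k,l)}.
\]
\end{theorem}

\begin{proof}
If $k=0$ or $l=0$, then $X_{k,l}=S$ and $\Delta$ is trivial, while $s=1$ and
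$a=\varepsilon=0$. Otherwise we use Proposition \ref{prop:recursion} and induction on
$k+l$. The multiplicities agree by \eqref{eq:count} and Corollary \ref{cor:K}. The shifts
agree because
$\varepsilon(k,l-2)\equiv\varepsilon(k,l)=\varepsilon(k-2,l)+2l\pmod4$.
\end{proof}

This is Theorem \ref{intro:compute}. Indeed, $s(k,l)=0$ for $kl$ odd. For $kl$ even,
$\varepsilon(k,l)$ is congruent to $2$ modulo $4$ when $l$ is odd and
$k\equiv2\pmod4$, and to $0$ otherwise.

\begin{corollary}\label{cor:L}
For $k,l\ge0$ we have
$\LL^{[r]}(X_{k,l},\Delta^l)\simeq\LL^{[r-\varepsilon(k,l)]}(S)^{\oplus s(k,l)}$.
If $k+l\ge1$, there is a split fibration
\[
\LL^{[r-l]}(X_{k-1,l},\Delta^l)\xrightarrow{i_*}\LL^{[r]}(X_{k,l},\Delta^{l-1})
\xrightarrow{j^*}\LL^{[r]}(X_{k,l-1},\Delta^{l-1}).
\]
\end{corollary}

\begin{proof}
The spectrum $\LL$ is obtained from $\GW$ by inverting $\eta$, the boundary map of (G3)
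\cite[Definition 8.12]{Sch17}. It vanishes on hyperbolic categories, and (G1)--(G4) hold
for it with $\K$ replaced by zero. The proofs above apply with this replacement.
\end{proof}

\begin{remark}
Theorems \ref{thm:split} and \ref{thm:compute} combine to a closed formula for the
remaining twist. For $k+l\ge1$, the spectrum $\GW^{[r]}(X_{k,l},\Delta^{l-1})$ is
\[
\GW^{[r-\varepsilon(k,l-1)]}(S)^{\oplus s(k,l-1)}\oplus
\GW^{[r-l-\varepsilon(k-1,l)]}(S)^{\oplus s(k-1,l)}\oplus
\K(S)^{\oplus\frac12(a(k,l-1)+a(k-1,l))}.
\]
This contains the five cases listed in \cite[Appendix B]{SX}.
\end{remark}

\section{Computations on flag schemes}\label{sec:flags}

\begin{proof}[Proof of Lemma \ref{lem:blowup}]
On a standard affine chart of $X_{k,l}$, the section $e_n$ of $\cQ$ is either a basis
vector or has $k$ of the affine coordinates $x_1,\dots,x_k$ as its components. So it is a
regular section, with zero scheme $X_{k,l-1}$.

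Over $X_{k,l}$, the scheme $F_{k,l}$ parametrizes line subbundles
$\cL=\ker(\cQ\to\cQ')$ of $\cQ$. The subscheme $\tX$ is defined by the vanishing of
$e_n$ in $\cQ'$, that is, by $e_n\in\cL$. Over a chart of the first kind this determines
$\cL$. Over a chart of the second kind it gives the equations $x_uy_v=x_vy_u$, where
$[y_1:\dots:y_k]$ are the coordinates of $\cL$. These are the equations of the blow-up.

The exceptional divisor consists of the flags in which $e_n$ vanishes already in $\cQ$,
and these form $F_{k,l-1}$. Finally, $j^*\cR=\cR\oplus\cO e_n$ on $X_{k-1,l}$, so
$\tX=\PP(\cR\oplus\cO e_n)$. The exceptional divisor is the locus where $e_n$ maps to
zero in $\cO(1)=\cL$, namely $\PP(\cR)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:square}]
Consider $\phi\circ\phi$ on $X_{k,l}$. If $k\le1$ its target is zero, so let $k\ge2$.
Let $F'$ be the scheme of flags
$\cO^n\twoheadrightarrow\cQ\twoheadrightarrow\cQ'\twoheadrightarrow\cQ''$ of ranks
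$k,k-1,k-2$. Put $\cL_1=\ker(\cQ\to\cQ')$ and $\cL_2=\ker(\cQ'\to\cQ'')$. By flat base
change and the projection formula, the underlying functor of $\phi\circ\phi$ is
\[
N\longmapsto Rg_*\bigl(f^*N\otimes\cL_1^{-l}\otimes\cL_2^{-l-1}\bigr),
\]
where $f$ remembers $\cQ$ and $g$ remembers $\cQ''$.

Both $f$ and $g$ factor through the map $\tau$ which forgets $\cQ'$. This map is the
projective line bundle $\PP(\mathcal V)$ of $\mathcal V=\ker(\cQ\to\cQ'')$, with
$\cO(1)=\cL_2$ and $\cL_1\otimes\cL_2=\tau^*\det\mathcal V$. Thus
\[
\cL_1^{-l}\otimes\cL_2^{-l-1}=\tau^*(\det\mathcal V)^{-l}\otimes\cO(-1).
\]
Since $R\tau_*\cO(-1)=0$, the functor vanishes by the projection formula.
\end{proof}

\appendix

\section{Zigzags of form functors}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:zigzag}]
For each term $\cU$ of the zigzag, let $\cU^0$ be the full dg subcategory of objects
whose class in $K_0$ of the idempotent completion of $\cT\cU$ is zero. These
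subcategories are preserved by dualities and form functors. The inclusion
$\cU^0\subset\cU$ is a Morita equivalence, since $N\oplus N[1]\in\cU^0$ for all $N$. By
\cite[Theorem 2.1]{Tho97}, $\cT\cU^0$ contains, up to isomorphism, every object of the
idempotent completion with class zero. After replacing each $\cU$ by $\cU^0$, we may
therefore assume that the backward arrows are equivalences of triangulated categories. In
the second case we may assume the same of the composite.

Suppose the underlying functor is zero. In each term, take the objects which the rest of
the zigzag sends to zero. They form a sub-zigzag with the same first term, whose last
term consists of acyclic objects. So the induced maps factor through zero.

Suppose the underlying functor is an equivalence. Without its dualities, the zigzag is
then an isomorphism in the homotopy category of dg categories, so it induces equivalences
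on connective and non-connective K-theory $K$ and $\K$ \cite[\S\S4, 5]{Kel06}. The
inverse of a duality preserving equivalence is duality preserving
\cite[Lemma 4.3]{BW02}. So the underlying functor preserves dualities and induces the map
on triangular Witt groups, which is consequently bijective. These groups are the homotopy
groups of $L^{[r]}$ \cite[Proposition 7.2]{Sch17}. The natural fibrations
\[
K_{hC_2}\to GW^{[r]}\to L^{[r]},\qquad
GW^{[r]}\to\GW^{[r]}\to(\K/K)^{hC_2},\qquad
\K_{hC_2}\to\GW^{[r]}\to\LL^{[r]}
\]
of \cite[Theorems 7.6, 8.14, 8.13]{Sch17} now show in turn that the zigzag induces
equivalences on $GW^{[r]}$, $\GW^{[r]}$ and $\LL^{[r]}$.
\end{proof}

\begin{thebibliography}{KSW21}

\bibitem[BC09]{BC09} P.~Balmer and B.~Calm\`es, \emph{Geometric description of the
connecting homomorphism for Witt groups}, Doc. Math. 14 (2009).

\bibitem[BC12]{BC12} P.~Balmer and B.~Calm\`es, \emph{Witt groups of Grassmann
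varieties}, J. Algebraic Geom. 21 (2012).

\bibitem[BW02]{BW02} P.~Balmer and C.~Walter, \emph{A Gersten--Witt spectral sequence
for regular schemes}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002).

\bibitem[Hsu20]{Hsu} Y.-H.~Hsu, \emph{A categorical action of the shifted $q=0$ affine
algebra}, arXiv:2009.03579.

\bibitem[HX23]{HX} T.~Huang and H.~Xie, \emph{The connecting homomorphism for Hermitian
$K$-theory: projective bundles and Grassmannians}, arXiv:2311.02318.

\bibitem[KSW21]{KSW} M.~Karoubi, M.~Schlichting and C.~Weibel, \emph{Grothendieck--Witt
groups of some singular schemes}, Proc. Lond. Math. Soc. 122 (2021).

\bibitem[Kel06]{Kel06} B.~Keller, \emph{On differential graded categories}, Proceedings
of the International Congress of Mathematicians, Vol. II, 2006.

\bibitem[Kha20]{Kha20} A.~A.~Khan, \emph{Algebraic K-theory of quasi-smooth blow-ups and
cdh descent}, Ann. H. Lebesgue 3 (2020).

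\bibitem[Roh22]{Roh22} H.~Rohrbach, \emph{The projective bundle formula for
Grothendieck--Witt spectra}, J. Pure Appl. Algebra 226 (2022).

\bibitem[Roh23]{Roh23} H.~Rohrbach, \emph{Hermitian K-theory of Grassmannians},
arXiv:2309.14896.

\bibitem[Sch17]{Sch17} M.~Schlichting, \emph{Hermitian $K$-theory, derived equivalences
and Karoubi's fundamental theorem}, J. Pure Appl. Algebra 221 (2017).

\bibitem[SX25]{SX} S.~Sood and C.~Xu, \emph{On the Hermitian K-theory of Grassmannians},
with an appendix by M.~Schlichting, arXiv:2504.03969.

\bibitem[Tho93]{Tho93} R.~W.~Thomason, \emph{Les $K$-groupes d'un sch\'ema \'eclat\'e et
une formule d'intersection exc\'edentaire}, Invent. Math. 112 (1993).

\bibitem[Tho97]{Tho97} R.~W.~Thomason, \emph{The classification of triangulated
subcategories}, Compositio Math. 105 (1997).

\bibitem[Yan20]{Yan} N.~Yang, \emph{Split Milnor--Witt motives and its applications to
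fiber bundles}, arXiv:2011.00833.

\end{thebibliography}

\end{document}
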